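\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,stmaryrd,cmll,booktabs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand*{\orth}{^\perp}
\newcommand*{\tens}{\otimes}
\newcommand*{\lol}{\multimap}
\newcommand*{\iso}{\simeq}
\newcommand*{\sem}[1]{\llbracket #1\rrbracket}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\Th}{\mathcal{T}}
\newcommand*{\two}{\mathbf{2}}
\newcommand*{\op}{^{\mathrm{op}}}
\newcommand*{\wrap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}

\title{Type Isomorphisms for Linear Logic Are Not Finitely Axiomatizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
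We prove that the type isomorphisms of propositional linear logic have no finite equational axiomatization.
Di~Guardia and Laurent axiomatized those of the multiplicative-additive fragment, on the way to the conjecture that four more equations account for the exponentials.
This conjecture fails and cannot be repaired: in every sound and complete set of equations, finite or not, the number of variables per equation is unbounded.
The same is true of intuitionistic linear logic, and of bicartesian closed categories, where it strengthens a theorem of Fiore, Di~Cosmo and Balat.
The proof combines a new family of isomorphisms with a model made of finite graphs.
\end{abstract}

\maketitle

%==================================================
\section{Introduction}

Two objects $A$ and $B$ of a category are isomorphic when some morphisms $f:A\to B$ and $g:B\to A$ compose to the identity on both sides.
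Reading formulas as objects and proofs as morphisms, one obtains the notion of \emph{type isomorphism} of a logic.
It says when two formulas carry the same information, and it is much finer than provable equivalence.
It is also the relation up to which one wants to search a library of programs by their types~\cite{Rit91,DC95}.

The usual way to describe this relation is by equations.
A set of equations is \emph{sound} if it only identifies isomorphic formulas, and \emph{complete} if it identifies all of them.
The set of all isomorphisms trivially has both properties, so the real question is whether a finite set does.
The answer is positive for cartesian closed categories~\cite{Sol83} and for symmetric monoidal closed categories~\cite{DP97}.
It is negative for bicartesian closed categories, as shown by Fiore, Di~Cosmo and Balat~\cite{FDCB06} by means of Gurevi\v{c}'s work on Tarski's high school algebra problem~\cite{Gur90}.

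For linear logic (LL)~\cite{Gir87}, a series of results points to a positive answer.
Balat and Di~Cosmo found a finite axiomatization for the multiplicative fragment~\cite{BDC99}, Laurent for the polarized fragment~\cite{Lau05}, and Di~Guardia and Laurent for the multiplicative-additive fragment with all its units~\cite{DGL25}.
The last paper asks for an equational theory of the isomorphisms of full LL, and states the conjecture that Table~\ref{tab:eq} is one.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lcc@{}}
\toprule
Associativity, commutativity & \multicolumn{2}{c}{for each of $\tens$, $\parr$, $\oplus$, $\with$}\\
Unitality & $A\tens1=A$,\quad $A\oplus0=A$ & $A\parr\bot=A$,\quad $A\with\top=A$\\
Distributivity & \multicolumn{2}{c}{$A\tens(B\oplus C)=(A\tens B)\oplus(A\tens C)$}\\
 & \multicolumn{2}{c}{$A\parr(B\with C)=(A\parr B)\with(A\parr C)$}\\
Cancellation & $A\tens0=0$ & $A\parr\top=\top$\\
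Exponentials & $\oc(A\with B)=\oc A\tens\oc B$,\quad $\oc\top=1$ & $\wn(A\oplus B)=\wn A\parr\wn B$,\quad $\wn0=\bot$\\
\bottomrule
\end{tabular}
\medskip
\caption{The conjectured theory of isomorphisms of linear logic}
\label{tab:eq}
\end{table}

We answer this question negatively.
\emph{No finite set of equations is sound and complete for the isomorphisms of LL. Neither is any infinite set with a bounded number of variables per equation} (Theorem~\ref{th:main}).
The same holds for intuitionistic linear logic (ILL).

Refuting Table~\ref{tab:eq} alone takes little: it misses $\oc0\tens\top\iso0$ (Remark~\ref{rem:small}).
The difficulty is to rule out every possible repair without knowing which equations are sound.
We therefore use a semantic method, and argue against all the equations that hold in one well-chosen model.
Familiar models, such as relations or coherent spaces, are of no help here because they identify $0$ and $\top$.

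\subsection*{Sketch of the proof}
\begin{enumerate}[label=(\arabic*)]
\item
We find formulas $Z$ and $Z'$ which become isomorphic in the presence of a hypothesis $\oc X$.
Such a hypothesis acts at any distance, so that for all $n$
\[
\oc X\tens\bigl((\cdots(Z\lol Y_1)\cdots)\lol Y_n\bigr)\ \iso\ \oc X\tens\bigl((\cdots(Z'\lol Y_1)\cdots)\lol Y_n\bigr).
\]
To derive this from small equations, one would have to carry some trace of $\oc X$ across the $n$ implications, a few at a time, without changing the isomorphism class on the way.
\item
We build a model of ILL, and a valuation in it, where $Z$ and $Z'$ are not isomorphic but where no such trace can be seen.
A Chu construction reduces the classical case to this model.
\item
We determine the shape of all formulas that the model identifies with the two above.
Up to padding, each has one outer occurrence of $X$ and the same tower of implications, except possibly in the three innermost layers.
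\item
We give the outer $X$ a different value from the inner ones, which separates the two sides.
The change of value can be made at the $i$-th implication, and by (3) the result does not depend on $i$.
An equation with few variables cannot reach all the $Y_i$ at once, so each step of a derivation preserves the result for some $i$, and hence for all $i$.
\end{enumerate}
The idea of moving a defect away from a bounded number of variables is familiar from Cai, F\"urer and Immerman~\cite{CFI92}.
Lower bounds on the number of variables in equational axioms are classical for relation algebras~\cite{Jon91}.

\subsection*{Outline}
After the definitions (Section~\ref{sec:def}), we establish the isomorphisms of point~(1) in Section~\ref{sec:family}.
Point~(2) occupies Sections~\ref{sec:model} and~\ref{sec:red}.
Points~(3) and~(4), which are the core of the argument, are in Section~\ref{sec:incomplete}.
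Section~\ref{sec:biccc} applies the same argument to bicartesian closed categories.

%==================================================
\section{Definitions}
\label{sec:def}

We fix here the formulas, their models, and the meaning of an axiomatization of isomorphisms.

\subsection{Linear logic and its models}

With $W$ ranging over a countably infinite set of atoms, formulas are given by:
\begin{align*}
\text{LL:}\quad A,B &::= W\mid A\orth\mid A\tens B\mid A\parr B\mid 1\mid\bot\mid A\with B\mid A\oplus B\mid\top\mid0\mid\oc A\mid\wn A\\
\text{ILL:}\quad A,B &::= W\mid A\lol B\mid A\tens B\mid 1\mid A\with B\mid A\oplus B\mid\top\mid0\mid\oc A
\end{align*}
A formula of ILL is read in LL through $A\lol B=A\orth\parr B$.

We use the standard categorical semantics~\cite{See89,Bie95,Mel09}.
A \emph{model of ILL} is a Seely category with finite coproducts.
Thus it is symmetric monoidal closed, it has finite products and coproducts, and it carries a comonad $\oc$ with coherent natural isomorphisms $\oc(A\with B)\cong\oc A\tens\oc B$ and $\oc\top\cong1$.
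A \emph{model of LL} is a model of ILL which is $\star$-autonomous.
We need three standard properties of models.
\begin{enumerate}[label=(M\arabic*)]
\item\label{m:comonoid} Each $\oc A$ is a comonoid, whose counit is the weakening $w_A:\oc A\to1$. A tensor product of comonoids is a comonoid.
\item\label{m:seely} The isomorphism $\oc(A\with B)\cong\oc A\tens\oc B$ identifies $\oc\pi_1$ with $\oc A\tens w_B$, where $\pi_1$ is the first projection.
\item\label{m:dist} Each functor $A\tens-$ preserves finite coproducts.
\end{enumerate}

\subsection{Linear isomorphisms}

A \emph{valuation} $\rho$ in a model maps atoms to objects, and so gives a value $\sem{A}_\rho$ to each formula.
An equation $A=B$ is \emph{valid} in the model if $\sem{A}_\rho\cong\sem{B}_\rho$ for all $\rho$.

\begin{defi}[Isomorphism]
Two formulas of LL (resp.\ ILL) are \emph{isomorphic}, written $A\iso B$, if $A=B$ is valid in every model of LL (resp.\ ILL).
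\end{defi}

By considering the free model, this amounts to having two proofs that are mutually inverse up to the equality of proofs given by the semantics.
That equality contains cut-elimination and axiom-expansion.
It also contains the usual laws of contraction and weakening, which one already uses to check the last line of Table~\ref{tab:eq}.

\begin{defi}[Equational theory, width]
An \emph{equational theory} $\Th$ is a set of equations.
A \emph{step} of $\Th$ replaces $K[l\sigma]$ by $K[r\sigma]$, where $l=r$ or $r=l$ is in $\Th$, $\sigma$ substitutes formulas for atoms, and $K$ is a formula with one hole $\square$.
An equation is \emph{derivable} from $\Th$ if finitely many steps lead from one side to the other.
The \emph{width} of $\Th$ is the supremum of the numbers of distinct atoms in its equations.
\end{defi}

A theory is \emph{sound} for a class of models if its equations are valid in all of them, and \emph{complete} if it derives every equation valid in all of them.
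Finite theories have finite width.
Defining negation by De Morgan's laws, as in~\cite{DGL25}, would not affect our results, since these laws form a sound theory of width~$2$.

%==================================================
\section{A family of isomorphisms}
\label{sec:family}

This section introduces the equations that no sound theory of finite width will derive in their entirety, and proves them valid.
Fix distinct atoms $X,P,Q,Y_1,Y_2,\dots$
Write $\two=\top\oplus\top$ and $\neg A=\oc A\lol0$, and set:
\begin{align*}
C&=\oc\neg P\oplus\oc\neg Q & G&=\oc P\lol\two & H&=\oc Q\lol\two\\
R&=\oc(\oc X\lol C)\tens\top & M&=\oc H\tens\top & N&=\oc G\lol M
\end{align*}
For a formula $Z$, let $T_0[Z]=Z$ and $T_i[Z]=T_{i-1}[Z]\lol Y_i$.
Our equations are:
\begin{equation}
\oc X\tens T_n[R\tens M]\ =\ \oc X\tens T_n[R\tens N]\tag{$E_n$}
\end{equation}
Informally, $\neg P$ makes $\oc G$ trivial and $\neg Q$ makes $\oc H$ trivial.
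In both cases the same morphism $M\to N$ becomes invertible, and the $\top$ in $R$ lets us forget which case occurred.

For the rest of the section we fix a model of ILL and a valuation, and we identify formulas with their values.

\begin{lem}
\label{lem:yoneda}
Let $F$ be a comonad and $f$ a morphism.
Then $Ff$ is invertible if and only if $\Hom(FU,f)$ is bijective for every object $U$.
\end{lem}
\begin{proof}
Morphisms $FU\to A$ correspond to morphisms of coalgebras $FU\to FA$, and composition with $f$ corresponds to composition with $Ff$.
A morphism of coalgebras is invertible exactly when its underlying morphism is.
We conclude by the Yoneda lemma in the category of cofree coalgebras.
\end{proof}

For a comonoid $D$, the functor $D\tens-$ is a comonad.
We say that $f$ is \emph{$D$-invertible} if $D\tens f$ is invertible.

\begin{lem}
\label{lem:distance}
If $f$ is $D$-invertible, so is $f\lol Y$ for every object $Y$.
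\end{lem}
\begin{proof}
The function $\Hom(D\tens U,f\lol Y)$ is isomorphic to $\Hom(D\tens U\tens f,Y)$, which is bijective.
Apply Lemma~\ref{lem:yoneda}.
\end{proof}

\begin{lem}[Absorption]
\label{lem:absorb}
If $D$ is a comonoid and there is a morphism $h:D\to A$, then $D\tens\top$ is a retract of $D\tens A\tens\top$.
In particular, if $A=0$ then $D\tens\top$ is initial.
\end{lem}
\begin{proof}
Let $\Delta$ and $e$ be the comultiplication and counit of $D$, and $t$ the unique morphism $A\tens\top\to\top$.
Since $\top$ is terminal, $t\circ(h\tens\top)=e\tens\top$.
By the counit law, the composite
\[
D\tens\top\xrightarrow{\Delta\tens\top}D\tens D\tens\top\xrightarrow{D\tens h\tens\top}D\tens A\tens\top\xrightarrow{D\tens t}D\tens\top
\]
is therefore the identity.
Finally $D\tens0\tens\top$ is initial by~\ref{m:dist}, and a retract of an initial object is initial.
\end{proof}

\begin{rem}
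\label{rem:small}
Taking $D=\oc0$ gives $\oc0\tens\top\iso0$, which Table~\ref{tab:eq} does not derive.
Indeed, consider the set $\{0,1,\bot,\top,\ast\}$.
Let negation swap $0$ with $\top$ and $1$ with $\bot$, and fix $\ast$.
Let every other operation return $\ast$, unless a unitality or cancellation law (on either side), $\oc\top=1$ or $\wn0=\bot$ prescribes another value.
This algebra satisfies Table~\ref{tab:eq}, and in it $\oc0\tens\top=\ast$.
\end{rem}

\begin{lem}
\label{lem:weak}
The weakening $w_G$ is $\oc\neg P$-invertible, and $w_H$ is $\oc\neg Q$-invertible.
\end{lem}
\begin{proof}
Suppose there is a morphism $\oc U\to\neg P$.
Then the comonoid $D=\oc U\tens\oc P$ has a morphism to $0$.
So $D\tens\top$ is initial by Lemma~\ref{lem:absorb}, and $D\tens\two$ is initial by~\ref{m:dist}.
Hence $\two\to\top$ is $D$-invertible, and by Lemma~\ref{lem:yoneda} the set $\Hom(\oc U,G)\cong\Hom(D,\two)\cong\Hom(D,\top)$ is a singleton.

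Consider the projection $\pi_1:\neg P\with G\to\neg P$.
We have just shown that $\Hom(\oc U,\pi_1)$ is bijective when its codomain is nonempty, and it is also bijective when its codomain is empty.
By Lemma~\ref{lem:yoneda}, $\oc\pi_1$ is invertible, which is the first claim by~\ref{m:seely}.
The second is symmetric.
\end{proof}

\begin{thm}[Soundness of $E_n$]
\label{th:sound}
For all $n$, the equation $E_n$ is valid in every model of ILL, and hence in every model of LL.
\end{thm}
\begin{proof}
Let $\kappa:M\cong(1\lol M)\to N$ be given by $w_G\lol M$.
It is $\oc\neg P$-invertible by Lemmas~\ref{lem:weak} and~\ref{lem:distance}.

By Lemma~\ref{lem:weak}, $w_H\tens\top:M\to\top$ is $\oc\neg Q$-invertible.
By Lemma~\ref{lem:yoneda}, $\Hom(\oc\neg Q\tens U,M)$ is thus a singleton for all $U$.
Then so is $\Hom(\oc\neg Q\tens U,N)\cong\Hom(\oc\neg Q\tens U\tens\oc G,M)$.
By Lemma~\ref{lem:yoneda} again, $\kappa$ is $\oc\neg Q$-invertible.
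It follows from~\ref{m:dist} that $C\tens\kappa$ is invertible.

The comonoid $D=\oc X\tens\oc(\oc X\lol C)$ has a morphism to $C$, by dereliction and evaluation.
By Lemma~\ref{lem:absorb}, $D\tens\top\tens\kappa$ is a retract, in the category of arrows, of the isomorphism $D\tens C\tens\top\tens\kappa$.
So it is an isomorphism.
In other words, $R\tens\kappa$ is $\oc X$-invertible.
We conclude by $n$ applications of Lemma~\ref{lem:distance}.
\end{proof}

%==================================================
\section{A model of graphs}
\label{sec:model}

We now define a model $\G$ of ILL, isolate a class of objects in which initial and terminal objects are easy to recognize, and separate $R\tens M$ from $R\tens N$ inside this class.

\subsection{The model}

By a \emph{graph} we mean a diagram of finite sets
\[
A_1\longleftarrow A_2\longrightarrow A_3\longleftarrow A_4\longrightarrow A_5 .
\]
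One may think of the odd components as three layers of vertices, and of the even ones as edges.
A \emph{path} is a tuple $(a_1,\dots,a_5)$ compatible with the four maps.
A graph is \emph{constant} if its four maps are bijections.

An object $A$ of $\G$ consists of a graph, a finite set $A_0$ of \emph{points}, and a function from points to paths.
We say that a point lies \emph{over} its image, and we write $\#A$ for the number of points.
A morphism is a family of six functions commuting with this structure.
(This is the Freyd cover~\cite{LS86} of the category of graphs, restricted to finite sets.)

Equivalently, $\G$ is the category of functors from a poset with six elements to finite sets, so it is bicartesian closed.
Sums and products are computed componentwise.
The usual formula for the exponential $B^A$ reads as follows:
\begin{itemize}
\item for $j=1,3,5$, its component $j$ is the set of functions $A_j\to B_j$;
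\item for $j=2,4$, its component $j$ is the set of morphisms from the span $A_{j-1}\leftarrow A_j\to A_{j+1}$ to the span $B_{j-1}\leftarrow B_j\to B_{j+1}$;
\item its paths are the morphisms from the graph of $A$ to the graph of $B$, and its points are the morphisms $A\to B$.
\end{itemize}

Let $\oc A$ have the same graph as $A$, and $A_0\times A_0$ as its set of points, where $(s,t)$ lies over the same path as $s$.
Define a counit and a comultiplication as the identity on graphs, and on points by $(s,t)\mapsto s$ and $(s,t)\mapsto((s,t),(t,t))$.
The comonad laws are immediate, and $\oc$ preserves finite products.
Thus $\G$ is a model of ILL in which both $\tens$ and $\with$ are the cartesian product.
(The coherence condition of Seely categories is checked on each projection, where it is the naturality of the comultiplication.)

For every connective, the graph of the result depends only on the graphs of the arguments, and does so functorially.

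\subsection{Tame objects}

\begin{defi}[Tame object]
An object $A$ of $\G$ is \emph{tame} if:
\begin{enumerate}[label=(\roman*)]
\item for $j=2,4$, the map $A_j\to A_{j-1}\times A_{j+1}$ is injective;
\item there is a point over every path;
\item if $A$ has exactly one path, then it has exactly one point.
\end{enumerate}
\end{defi}

\begin{lem}
\label{lem:tame}
The objects $0$ and $1$ are tame.
If $A$ and $B$ are tame, so are $A+B$, $A\times B$, $\oc A$ and $B^A$.
\end{lem}
\begin{proof}
The cases of $0$, $1$, $A\times B$ and $\oc A$ are clear.
So is that of $A+B$, since each of its paths lies entirely in $A$ or entirely in $B$.

Consider $B^A$.
By (i) for $B$, a morphism into a span of $B$ is determined by its two outer components, which gives (i).
By (ii) for $B$, every morphism of graphs extends to points, which gives (ii).
For (iii), suppose there is exactly one morphism between the two graphs.
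If $A$ has no point, it extends uniquely.
Otherwise $A$ has a path, hence so does $B$, and distinct paths of $B$ would give distinct constant morphisms of graphs.
So $B$ has exactly one path, hence exactly one point, and the extension is again unique.
\end{proof}

\begin{defi}[Support, profile]
The \emph{support} of $A$ is the set of $j\in\{1,\dots,5\}$ with $A_j\neq\emptyset$.
The \emph{profile} of $A$ consists of its support and of the set of $j\in\{1,3,5\}$ such that $A_j$ is a singleton.
\end{defi}

\begin{lem}
\label{lem:profile}
The supports (resp.\ profiles) of $A+B$, $A\times B$, $\oc A$ and $B^A$ are determined by the supports (resp.\ profiles) of $A$ and $B$.
A tame object with the profile of $0$ is initial, and a tame object with the profile of $1$ is terminal.
\end{lem}
\begin{proof}
Whether $a+b$, $ab$ or $b^a$ is zero depends only on which of the natural numbers $a$ and $b$ are zero.
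Whether it is $0$, $1$ or larger depends only on the same information about $a$ and $b$.
This handles everything in the first claim except the components $j=2,4$ of $B^A$.
Such a component is nonempty if and only if $A_k\neq\emptyset$ implies $B_k\neq\emptyset$ for $k=j-1,j,j+1$.
This condition is clearly necessary.
It is sufficient: if $B_j\neq\emptyset$ there is a constant morphism of spans, and otherwise $A_j=\emptyset$ and any two functions on the outer components will do.

An object with empty support has no path, hence no point.
In a tame object with the profile of $1$, the five components are singletons by (i), and there is exactly one point by (iii).
\end{proof}

\subsection{Two valuations}
\label{subsec:val}

Let $\mathbf P$ (resp.\ $\mathbf Q$) be the object with one element in component $1$ (resp.\ $5$) and nothing else.
Let $\Omega$ be the object whose graph is constant with two paths, and which has three points over each path.
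These three objects are tame.

Let $u$ be the valuation sending $P$ to $\mathbf P$, $Q$ to $\mathbf Q$, and every other atom to $\Omega$.
The description of exponentials gives the following cardinalities under $u$.
\begin{center}
\begin{tabular}{@{}ccccccc@{}}
\toprule
 & $\neg P$ & $\neg Q$ & $C$ & $G$ & $H$\\
\midrule
components $1$ to $5$ & $0,0,1,1,1$ & $1,1,1,0,0$ & $1,1,2,1,1$ & $2,2,1,1,1$ & $1,1,1,2,2$\\
paths & $0$ & $0$ & $0$ & $2$ & $2$\\
points & $0$ & $0$ & $0$ & $2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
Let $v$ be the valuation that agrees with $u$ except that $v(X)=\sem{C\oplus C}_u$.
The object $v(X)$ has no point, and yet \emph{it is tame and has the same profile as $\Omega$}.

\begin{lem}
\label{lem:count}
We have $\#\sem{R\tens M}_v\neq\#\sem{R\tens N}_v$.
\end{lem}
\begin{proof}
Dereliction followed by the codiagonal is a morphism $\sem{\oc X}_v\to\sem{C}_v$, so $\#\sem{R}_v>0$.
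Each of $\sem{\oc G}_v$ and $\sem{M}_v\cong\sem{\oc H}_v$ has four points, two over each path.
There are two morphisms from the graph of the former to the graph of the latter, one for each choice in component~$4$.
Each of them extends to points in $2^4$ ways.
So $\#\sem{M}_v=4$ while $\#\sem{N}_v=32$.
\end{proof}

\begin{lem}
\label{lem:count_tower}
If $\#\sem{Z}_v\neq\#\sem{Z'}_v$, then $\#\sem{T_n[Z]}_v\neq\#\sem{T_n[Z']}_v$ for all $n$.
\end{lem}
\begin{proof}
If the graph of $A$ has $c$ connected components, there are $2^c\cdot3^{\#A}$ morphisms $A\to\Omega$.
So $\#(\Omega^A)$ determines $\#A$, and we conclude by induction on $n$.
\end{proof}

%==================================================
\section{Reduction to intuitionistic formulas}
\label{sec:red}

We show here that a derivation of $E_n$ in LL yields one in ILL from equations valid in $\G$, at the price of doubling the width.

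Map each formula $A$ of LL to two formulas $A^+$ and $A^-$ of ILL, using a new atom $\overline W$ for each atom $W$:
\begin{align*}
W^+&=W & W^-&=\overline W\\
(A\orth)^+&=A^- & (A\orth)^-&=A^+\\
(A\tens B)^+&=A^+\tens B^+ & (A\tens B)^-&=(A^+\lol B^-)\tens(B^+\lol A^-)\\
1^+&=1 & 1^-&=1\\
(A\oplus B)^+&=A^+\oplus B^+ & (A\oplus B)^-&=A^-\with B^-\\
0^+&=0 & 0^-&=\top\\
(\oc A)^+&=\oc A^+ & (\oc A)^-&=1
\end{align*}
The other connectives are translated by duality: for instance, $A\parr B$ is translated as $(A\orth\tens B\orth)\orth$.

\begin{lem}
\label{lem:chu}
The category $\G\times\G\op$ is a model of LL.
Under the valuation $W\mapsto(\rho(W),\rho(\overline W))$, the value of $A$ is $(\sem{A^+}_\rho,\sem{A^-}_\rho)$.
\end{lem}
\begin{proof}
This category is the Chu construction over $\G$ with the terminal object as dualizing object.
It is $\star$-autonomous with finite products and coproducts, given by the first six lines above~\cite{Bar79,HS03}.

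For the exponential, recall that Seely comonads are the comonads induced by adjunctions whose left adjoint is a strong symmetric monoidal functor out of a cartesian category~\cite{Ben95,Mel09}.
The functor $\G\to\G\times\G\op$ sending $A$ to $(A,1)$ is strong symmetric monoidal and left adjoint to the first projection.
Composing with an adjunction that induces $\oc$ on $\G$, we obtain the Seely comonad $(A,B)\mapsto(\oc A,1)$.
\end{proof}

\begin{prop}
\label{prop:red}
Suppose $E_n$ is derivable from a theory $\Th$ of LL, of width at most $k\geq1$, which is sound for $\G\times\G\op$.
Then $E_n$ is derivable from a theory of ILL, of width at most $2k$, which is sound for $\G$.
\end{prop}
\begin{proof}
Let $\Th'$ consist of $l^+=r^+$ and $l^-=r^-$ for each $l=r$ in $\Th$, together with
\[
W\lol1=1,\qquad 0\lol W=1,\qquad W\tens1=W.
\]
It has width at most $2k$, and it is sound for $\G$ by Lemma~\ref{lem:chu}.

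We have $(l\sigma)^\pm=l^\pm\sigma'$, where $\sigma'(W)=\sigma(W)^+$ and $\sigma'(\overline W)=\sigma(W)^-$.
Moreover $K[A]^+$ is obtained by placing copies of $A^+$ and $A^-$ in a formula with several holes that depends only on $K$.
So $(-)^+$ turns each step of $\Th$ into finitely many steps of $\Th'$.
Write $A^\circ$ for $A^+$ with every $\overline W$ replaced by $0$.
Derivability is stable under substitution, so if $\Th$ derives $A=B$ then $\Th'$ derives $A^\circ=B^\circ$.

It remains to check by induction that $\Th'$ derives $A^\circ=A$ for each subformula $A$ of $E_n$.
The only connective of ILL that does not commute with $(-)^+$ is implication:
\[
(A\lol B)^+=(A^+\lol B^+)\tens(B^-\lol A^-).
\]
In each implication $A\lol B$ of $E_n$, either $A$ begins with $\oc$, so that $A^-=1$, or $B$ is an atom, so that $B^-$ is replaced by $0$.
In both cases the three added equations remove the second factor.
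\end{proof}

%==================================================
\section{Incompleteness}
\label{sec:incomplete}

Our aim is now to prove that $E_n$ does not follow from the equations in fewer than $n-3$ atoms that are valid in $\G$.
We first study cardinalities (Section~\ref{subsec:arith}), deduce the shape of the formulas that can occur in a derivation (Section~\ref{subsec:shape}), and then define an invariant of derivations (Section~\ref{subsec:perturb}).
Until Section~\ref{subsec:main}, formulas are those of ILL and $n\geq4$ is fixed.

\subsection{Arithmetic functions}
\label{subsec:arith}

As in~\cite{Sol83,FDCB06}, we read formulas as arithmetic expressions.
An \emph{assignment} $m$ gives a positive integer to each atom other than $P$ and $Q$.
The functions $m\mapsto m(W)$ are the \emph{coordinates}, and those of $X$ and $Y_i$ are written $x$ and $y_i$.
A function on assignments is \emph{arithmetic} if it is built from $0$, $1$ and coordinates by sums, products and powers, with $0^0=1$.
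We write $f=0$ or $f=1$ to say that $f$ is the corresponding constant function.

Let $\rho_m$ be the valuation sending $P$ to $\mathbf P$, $Q$ to $\mathbf Q$, and any other atom $W$ to the sum of $m(W)$ terminal objects.
For $j\in\{1,3,5\}$, let $|A|_j(m)$ be the cardinality of component $j$ of $\sem{A}_{\rho_m}$.
The function $|A|_j$ is arithmetic: $\oplus$ gives a sum, $\tens$ and $\with$ give a product, $|A\lol B|_j=|B|_j^{|A|_j}$ and $|\oc A|_j=|A|_j$.

\begin{lem}
\label{lem:arith}
Let $h$ be arithmetic and $m$ an assignment.
\begin{enumerate}[label=(\alph*)]
\item If $h(m)=0$, then $h=0$.
\item If $h(m)=1$, then $h$ is a finite product $\prod_w w^{e_w}$, where the $w$ are distinct coordinates with $w(m)=1$ and the $e_w$ are arithmetic.
In particular, $h=1$ if $m$ never takes the value $1$.
\end{enumerate}
\end{lem}
\begin{proof}
Both parts go by induction on an expression for $h$, the base cases being clear.

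(a) Sums and products are immediate.
If $g^f$ vanishes at $m$, then $g(m)=0$ and $f(m)\neq0$.
By induction $g=0$ and $f$ vanishes nowhere, so $g^f=0$.

(b) If $h$ is a sum, one summand vanishes at $m$ and so is $0$; we apply the induction hypothesis to the other.
If $h$ is a product, both factors take the value $1$ at $m$, and we add the exponents.
Let $h=g^f$.
If $f=0$, we take the empty product.
Otherwise $f(m)\neq0$, so $g(m)=1$, and we multiply the exponents of $g$ by $f$.
\end{proof}

Let $\mu_s$ be the assignment giving $1$ to $Y_s$ and $2$ to all other atoms.
Let $\nu$ give $3$ to $X$ and $2$ to all other atoms.
Put $\tau_0=1$ and $\tau_{k+1}=2^{\tau_k}$.

\begin{defi}[Height, marked function]
An arithmetic function $h$ has \emph{height} $i\geq1$ if $h(\mu_s)=\tau_{i-s}$ for $1\leq s\leq i$.
A function is \emph{marked} if it is $x\cdot h$ for some $h$ of height $n$.
\end{defi}

For every formula $Z$, the function $|T_i[Z]|_j$ has height $i$.
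By Lemma~\ref{lem:arith} at $\mu_i$, a function of height $i$ has the form $y_i^e$.
So the value of a marked function at $\nu$ is three times a power of two.

\begin{lem}
\label{lem:decomp}
Let $f$ and $g$ be arithmetic.
\begin{enumerate}[label=(\alph*)]
\item If $f+g$ is a coordinate, has a height, or is marked, then $f=0$ or $g=0$.
\item If $fg$ is a coordinate or has height $i\geq2$, then $f=1$ or $g=1$.
\item If $fg$ is marked, then $f=1$, or $g=1$, or one of them is $x$ and the other has height $n$.
\item If $g^f$ is a coordinate or is marked, then $f=1$.
\item If $g^f$ has height $i\geq3$, then either $f=1$, or $g=y_i$ and $f$ has height $i-1$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Lemma~\ref{lem:arith} throughout.

(a) In all cases $f+g$ takes the value $1$ somewhere, and $f$ or $g$ vanishes there.

(b) A coordinate has a prime value at $\nu$, so $f(\nu)=1$ or $g(\nu)=1$, and we are done.
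If $fg$ has height $i\geq2$, then $f(\mu_i)=g(\mu_i)=1$, so $f=y_i^e$ and $g=y_i^{e'}$.
At $\mu_{i-1}$ the function $e+e'$ takes the value $1$, so $e=0$ or $e'=0$.

(c) Both $f$ and $g$ take the value $1$ at the assignment giving $1$ to $X$ and $Y_n$ and $2$ to all other atoms.
So $f=x^ay_n^b$ and $g=x^{a'}y_n^{b'}$.
The exponent of $3$ in the value at $\nu$ shows that $a(\nu)+a'(\nu)=1$.
Up to symmetry, $a=1$ and $a'=0$.
The value of $fg$ at $\mu_{n-1}$ is $4$, so $b+b'$ takes the value $1$ there.
If $b'=0$, then $g=1$.
Otherwise $b=0$, so $f=x$ and $g$ has height $n$.

(d) The value of $g^f$ at $\nu$ is a prime or three times a power of two.
Some prime divides it exactly once, so $f(\nu)=1$ and $f=1$.

(e) As $g^f$ is not constant, $f$ vanishes nowhere.
So $g(\mu_i)=1$ and $g=y_i^e$.
Since $y_i(\mu_s)=2$ for $s<i$, the function $ef$ has height $i-1$.
By (b), $f=1$ or $e=1$.
\end{proof}

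\subsection{Shape of towers}
\label{subsec:shape}

\begin{defi}[Tower]
A formula $A$ is a \emph{tower} if there is a formula $Z$ such that, for all $m$, the graphs of $\sem{A}_{\rho_m}$ and $\sem{X\tens T_n[Z]}_{\rho_m}$ are isomorphic.
\end{defi}

Both sides of $E_n$ are towers, and being a tower is preserved by equations valid in $\G$.
We show that towers have the expected syntax, up to the following kind of padding.
From now on $\odot$ stands for either $\tens$ or $\with$.

\begin{defi}[Wrapping]
Consider the formulas with one hole given by
\[
K::=\square\mid\oc K\mid K\oplus O\mid O\oplus K\mid K\odot I\mid I\odot K\mid I\lol K,
\]
where the formulas $O$ and $I$ are called \emph{side formulas}.
For $j\in\{1,3,5\}$, such a $K$ is a \emph{$j$-wrapping} if all its side formulas satisfy $|O|_j=0$ and $|I|_j=1$.
It is a \emph{wrapping} if it is a $j$-wrapping for all three $j$, and moreover each $\sem{I}_u$ has support $\{1,\dots,5\}$.
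\end{defi}

A $j$-wrapping satisfies $|K[B]|_j=|B|_j$.
The valuation $u$ gives the same graphs as $\rho_m$ for $m$ constantly $2$.
So in a wrapping, each $\sem{O}_u$ has the profile of $0$ and each $\sem{I}_u$ has the profile of $1$.

Below, $\wrap{B}_j$ denotes a formula $K[B]$ with $K$ a $j$-wrapping, and $\wrap{B}$ one with $K$ a wrapping.
Different brackets may stand for different $K$.

\begin{lem}
\label{lem:local_shape}
Let $A$ be a tower and $j\in\{1,3,5\}$.
Up to the order of the two displayed factors,
\[
A=\wrap{\,\wrap{X}_j\odot A^{(n)}\,}_j\qquad\text{and}\qquad A^{(i)}=\wrap{\,A^{(i-1)}\lol\wrap{Y_i}_j\,}_j\quad(3\leq i\leq n),
\]
where $|A^{(i)}|_j$ has height $i$ for $2\leq i\leq n$.
\end{lem}
\begin{proof}
Every formula can be written $\wrap{B}_j$, where no further $j$-wrapping other than $\square$ can be removed from $B$.
For such a $B$, Lemma~\ref{lem:decomp} leaves only the following possibilities.
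\begin{itemize}
\item If $|B|_j$ is a coordinate, then $B$ is the corresponding atom.
\item If $|B|_j$ has height $i\geq3$, then $B=B'\lol B''$, where $|B'|_j$ has height $i-1$ and $|B''|_j=y_i$.
\item If $|B|_j$ is marked, then $B=B'\odot B''$, where one of $|B'|_j$, $|B''|_j$ is $x$ and the other has height $n$.
\end{itemize}
In the last two cases, $B$ is not an atom or a unit because $|B|_j$ takes the value $4$ at some $\mu_s$.
Since $|A|_j$ is marked, the result follows by descending through $A$.
\end{proof}

So far the three values of $j$ could give unrelated decompositions.
The even components of graphs force them to agree.

\begin{prop}[Shape of towers]
\label{prop:shape}
Let $A$ be a tower.
Up to the order of the two displayed factors,
\[
A=\wrap{\,\wrap{X}\odot A^{(n)}\,}\qquad\text{and}\qquad A^{(i)}=\wrap{\,A^{(i-1)}\lol\wrap{Y_i}\,}\quad(4\leq i\leq n).
\]
\end{prop}
\begin{proof}
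For each $j\in\{1,3,5\}$, fix a decomposition as in Lemma~\ref{lem:local_shape}.
Call the displayed occurrences of $X,Y_3,\dots,Y_n$ \emph{$j$-distinguished}.
An occurrence of a subformula is \emph{$j$-active} if it contains one of them.
In this proof, the graph of a formula means the graph of its value under $\rho_{\mu_2}$.

Component $j$ of the graph of a $j$-active occurrence has at least two elements, since its cardinality is $2$, $\tau_{i-2}$ with $i\geq3$, or $2\tau_{n-2}$.
Every other occurrence lies within a side formula or within $A^{(2)}$, and these have at most one element in component $j$.

Let $B$ be an occurrence of a subformula of $A$, and $\alpha$ an automorphism of its graph.
By functoriality, taking inverses on the left of implications, $\alpha$ induces an automorphism $\hat\alpha$ of the graph of $A$.
The permutation $\hat\alpha_j$ is obtained from $\alpha_j$ by the corresponding operations on finite sets.
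We claim that
\begin{equation}
\label{eq:active}
\hat\alpha_j\neq\mathrm{id}\quad\Longleftrightarrow\quad B\text{ is $j$-active and }\alpha_j\neq\mathrm{id}.
\end{equation}
If $B$ is not $j$-active, then on the way from $B$ to the root we meet a set with at most one element, so $\hat\alpha_j=\mathrm{id}$.
If $B$ is $j$-active, each operation on the way sends a set $U$ to $U$, $U+\emptyset$, $U\times V$, $U^V$ or $2^U$, with $V$ nonempty.
All of these are injective on permutations of $U$, which proves~\eqref{eq:active}.

Under $\rho_{\mu_2}$ the value of $T_2[Z]$ is terminal, and constant graphs are closed under products and exponentials.
So the graph of $A$ is constant.
An automorphism of a constant graph which is the identity on one component is the identity on all of them.
Hence \emph{the right-hand side of~\eqref{eq:active} does not depend on $j$}.
We use this twice.

First, let $B$ be a $j$-distinguished occurrence, and let $\alpha$ swap the two paths of its graph.
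We find that $B$ is $j'$-active for all $j'$, and so $j'$-distinguished, as it is an atom.
Thus the distinguished and the active occurrences do not depend on $j$.
Now the displayed product is the smallest occurrence containing the distinguished $X$ and $Y_n$.
For $i\geq4$, the $i$-th displayed implication is the smallest occurrence containing the distinguished $Y_i$ and $Y_{i-1}$.
Therefore the three decompositions have the same $A^{(3)}$ and coincide outside it.
This gives the required form, in which each bracket is a $j$-wrapping for all three $j$.

Second, let $I$ be a side formula of one of these brackets, in an active occurrence $B$ of the form $B'\odot I$, $I\odot B'$ or $I\lol B'$.
The odd components of the graph of $I$ are singletons.
Suppose its component $2$ is empty.
Then component $2$ of the graph of $B$ is empty in the case of a product, and is the full product of components $1$ and $3$ in the case of an implication.
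Either way, every permutation of component $1$ extends to an automorphism $\alpha$ which is the identity on components $3$, $4$ and $5$.
As $B$ is active, we can choose $\alpha_1\neq\mathrm{id}$.
The right-hand side of~\eqref{eq:active} then holds for $j=1$ and fails for $j=3$, a contradiction.
Symmetrically, component $4$ of the graph of $I$ is nonempty.
Since $u$ and $\rho_{\mu_2}$ give the same supports to atoms, $\sem{I}_u$ has support $\{1,\dots,5\}$ by Lemma~\ref{lem:profile}.
\end{proof}

\subsection{Perturbed interpretations}
\label{subsec:perturb}

No valuation separates the two sides of $E_n$, by Theorem~\ref{th:sound}.
We separate them by using $u$ outside the $i$-th implication and $v$ inside it.

\begin{defi}[Perturbed interpretation]
For $4\leq i\leq n$, the object $\sem{A}^i$ of $\G$ is defined by the same inductive clauses as $\sem{A}_u$, with one exception:
\[
\sem{B\lol B'}^i=\sem{B}_v\lol\sem{B'}^i\qquad\text{when }|B'|_3=y_i .
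\]
\end{defi}

On each atom, $u$ and $v$ give tame objects with the same profile.
By Lemmas~\ref{lem:tame} and~\ref{lem:profile} and induction on $A$, the objects $\sem{A}_u$, $\sem{A}_v$ and $\sem{A}^i$ are all tame and have the same profile.

\begin{lem}[Moving the perturbation]
\label{lem:move}
If $A$ is a tower, the isomorphism class of $\sem{A}^i$ does not depend on $i\in\{4,\dots,n\}$.
\end{lem}
\begin{proof}
Decompose $A$ by Proposition~\ref{prop:shape}.
By the preceding observation and Lemma~\ref{lem:profile}, the side formulas $O$ are initial and the side formulas $I$ are terminal, under both $\sem{-}_v$ and $\sem{-}^i$.
In particular, it does not matter whether the exceptional clause applies to an implication $I\lol K$.
So, under each of these interpretations, a wrapping acts up to isomorphism as the iterate $\oc^d$, where $d$ is the number of $\oc$ enclosing its hole.

Since $u(Y_s)=v(Y_s)$, we obtain $\sem{\wrap{Y_s}}^i\cong\sem{\wrap{Y_s}}_v$ for $4\leq s\leq n$.
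Since $|\wrap{Y_i}|_3=y_i$, the exceptional clause applies to $A^{(i-1)}\lol\wrap{Y_i}$, and so $\sem{A^{(i)}}^i\cong\sem{A^{(i)}}_v$.
By induction on $s$, we get $\sem{A^{(s)}}^i\cong\sem{A^{(s)}}_v$ for $i\leq s\leq n$.
Finally,
\[
\sem{A}^i\cong\oc^d\bigl(\oc^{d'}\Omega\times\sem{A^{(n)}}_v\bigr),
\]
where $d$ and $d'$ depend only on the decomposition.
\end{proof}

\begin{lem}[Avoiding a step]
\label{lem:step}
Let $l=r$ be valid in $\G$ and contain fewer than $n-3$ distinct atoms.
For every substitution $\sigma$ and every formula with one hole $K$, there is $i\in\{4,\dots,n\}$ such that $\sem{K[l\sigma]}^i\cong\sem{K[r\sigma]}^i$.
\end{lem}
\begin{proof}
The $n-3$ functions $y_4,\dots,y_n$ are distinct.
So we can choose $i$ such that $|\sigma(W)|_3\neq y_i$ for every atom $W$ of the equation.
By parts (a), (b) and (d) of Lemma~\ref{lem:decomp}, a compound formula $B$ with $|B|_3=y_i$ has an immediate subformula with the same property, and no unit has this property.
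By induction, $|t\sigma|_3\neq y_i$ for every subformula $t$ of $l$ or $r$.

Hence the exceptional clause is never used at an implication of $l$ or $r$.
With the valuation $\rho(W)=\sem{\sigma(W)}^i$, we therefore have
\[
\sem{l\sigma}^i=\sem{l}_\rho\cong\sem{r}_\rho=\sem{r\sigma}^i .
\]
Validity of $l=r$ also gives $\sem{l\sigma}_v\cong\sem{r\sigma}_v$ and $|l\sigma|_3=|r\sigma|_3$.
Up to isomorphism, the triple $(\sem{B}^i,\sem{B}_v,|B|_3)$ of a compound formula $B$ is determined by its main connective and the triples of its immediate subformulas.
We conclude by induction on $K$.
\end{proof}

\begin{prop}
\label{prop:underivable}
Let $\Th$ be a theory of ILL which is sound for $\G$ and has width less than $n-3$.
Let $Z$ and $Z'$ be formulas with $\#\sem{Z}_v\neq\#\sem{Z'}_v$, and let $D$ be $X$ or $\oc X$.
Then $D\tens T_n[Z]=D\tens T_n[Z']$ is not derivable from $\Th$.
\end{prop}
\begin{proof}
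Suppose there is a derivation.
Its first formula is a tower, so by soundness all its formulas are.
For each step from $A$ to $A'$, Lemmas~\ref{lem:move} and~\ref{lem:step} give an $i$ such that
\[
\sem{A}^n\cong\sem{A}^i\cong\sem{A'}^i\cong\sem{A'}^n .
\]
So $\sem{-}^n$ takes isomorphic values on the two ends of the derivation.
These values are $\sem{D}_u\times\sem{T_n[Z]}_v$ and $\sem{D}_u\times\sem{T_n[Z']}_v$.
As $\#\sem{D}_u>0$, they have different numbers of points by Lemma~\ref{lem:count_tower}, a contradiction.
\end{proof}

\subsection{Incompleteness for linear logic}
\label{subsec:main}

We can now assemble the main result.

\begin{thm}[No axiomatization of finite width]
\label{th:main}
No equational theory of finite width, and in particular no finite one, is sound and complete for the type isomorphisms of LL, or for those of ILL.

More generally, no theory of finite width is sound and complete for a class of models of LL that contains $\G\times\G\op$, or for a class of models of ILL that contains $\G$.
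\end{thm}
\begin{proof}
Let $\Th$ be sound for such a class and have width at most $k\geq1$.
Take $n=2k+4$.
The equation $E_n$ is valid in the class by Theorem~\ref{th:sound}.
If $\Th$ derived it, then so would some theory of ILL that is sound for $\G$ and has width at most $2k<n-3$.
This theory is $\Th$ itself in the intuitionistic case, and is given by Proposition~\ref{prop:red} in the classical case.
This contradicts Proposition~\ref{prop:underivable}, which applies to $Z=R\tens M$ and $Z'=R\tens N$ by Lemma~\ref{lem:count}.
\end{proof}

The general form covers several variants of linear logic.
It applies to the models of LL in which $1\cong\bot$, which interpret the mix rules, since $\G\times\G\op$ is one of them.
It also applies to intuitionistic affine logic with exponentials, since $1$ is terminal in $\G$.

%==================================================
\section{Bicartesian closed categories}
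\label{sec:biccc}

Fiore, Di~Cosmo and Balat proved that the isomorphisms of bicartesian closed categories, that is, of the simply typed $\lambda$-calculus with finite products and sums, are not finitely axiomatizable~\cite{FDCB06}.
Their witnesses, adapted from~\cite{Gur90}, use a bounded number of atoms, so they do not exclude a theory of finite width.
Our method does.
We identify simple types with the formulas of ILL built from atoms by $\tens$, $1$, $\lol$, $\oplus$ and $0$.

\begin{thm}[Isomorphisms in bicartesian closed categories]
No equational theory of finite width is sound and complete for the isomorphisms of bicartesian closed categories.
\end{thm}
\begin{proof}
Let $\neg P$, $\neg Q$, $C$, $G$ and $H$ now denote the formulas of Section~\ref{sec:family} with $\oc$ erased and $\top$ replaced by $1$.
This does not change their values under $v$, as $\oc$ was only applied to objects without points.
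Put
\[
Z=(X\lol C)\tens\bigl((G\tens H)\oplus1\bigr),\qquad Z'=(X\lol C)\tens(G\oplus H).
\]
By Section~\ref{subsec:val}, $\#\sem{Z}_v=5c$ and $\#\sem{Z'}_v=4c$, where $c=\#\sem{X\lol C}_v>0$.
The category $\G$ is bicartesian closed.
So by Proposition~\ref{prop:underivable}, no sound theory of width less than $n-3$ derives $X\tens T_n[Z]=X\tens T_n[Z']$.

It remains to prove this equation valid in every bicartesian closed category $\B$.
For an object $D$, let $\B[D]$ be the Kleisli category of the comonad $D\times-$.
It is the polynomial category of~\cite{LS86}, and it is bicartesian closed with the same operations on objects as $\B$.
An isomorphism $A\cong B$ in $\B[D]$ gives an isomorphism $D\times A\cong D\times B$ in $\B$.

View $\B$ as a model of ILL in which $\oc$ is the identity.
By Lemma~\ref{lem:weak}, $G$ is terminal in $\B[\neg P]$ and $H$ is terminal in $\B[\neg Q]$.
So $(G\times H)+1\cong G+H$ in both categories.
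By distributivity, a morphism of $\B[C]$ is a pair of a morphism of $\B[\neg P]$ and a morphism of $\B[\neg Q]$, and composition is componentwise.
Hence $(G\times H)+1\cong G+H$ in $\B[C]$.
The evaluation $X\times C^X\to C$ transports this isomorphism to $\B[X\times C^X]=\B[X][C^X]$.
So $Z\cong Z'$ in $\B[X]$, and then $T_n[Z]\cong T_n[Z']$ in $\B[X]$.
Finally $X\times T_n[Z]\cong X\times T_n[Z']$ in $\B$.
\end{proof}

%==================================================
\section{Conclusion}

The finite axiomatizations known for the multiplicative, polarized and multiplicative-additive fragments~\cite{BDC99,Lau05,DGL25} have no counterpart for full linear logic, whether classical or intuitionistic.
The obstruction comes from the interaction of the exponentials with the additives and their units.
A reusable hypothesis can make a morphism invertible arbitrarily deep inside a formula, and equations in a bounded number of variables cannot carry that information there.

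Our theorem does not classify the isomorphisms of LL, and its proof uses $\oc$, $\oplus$, $0$ and $\top$, so it does not apply to fragments lacking one of them.
It does suggest what form a classification should take.
All the equations $E_n$ come from a single statement, namely that $\top\tens M$ and $\top\tens N$ are isomorphic under the hypothesis $\oc C$.
One may therefore look for a calculus of isomorphisms under hypotheses, with provability of hypotheses as a side condition.
We do not know whether a finite calculus of this kind can be complete.

%==================================================
\end{document}
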